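\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb R^{n}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Optimal Calder\'on spaces for generalized Bessel potentials:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakhtigareeva, Goldman and Haroske determined the optimal Calder\'on space for
generalized Bessel potentials over a weighted Lorentz space $\Lambda_q(v)$,
$1\le q<\infty$. We give a short proof of their theorem which uses no associate
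spaces. Their two alternative hypotheses, and the limiting case which they treat
separately, all imply a single growth condition. Under this condition the
embedding follows from H\"older's inequality on a sequence of intervals.
Optimality follows from an explicit pointwise majorant.
\end{abstract}

\section{Introduction}

This note concerns the uniform smoothness of potentials $G*f$, where $G$ is a
kernel of Bessel--McDonald type and $f$ lies in a weighted Lorentz space
$\Lambda_q(v)$. Goldman and Malysheva \cite{GM1,GM2} compared the moduli of
continuity of such potentials with a cone $K$ of integral transforms of
decreasing functions. Bakhtigareeva, Goldman and Haroske
\cite[Theorem~4.3]{BGH} found the smallest generalized Banach function space
containing $K$, and with it the optimal Calder\'on space. For earlier results on
classical Bessel potentials over Lorentz--Karamata spaces see \cite{GNO}.

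The proof in \cite{BGH}, the only one known to us, has three stages. A duality
theorem for cones (cf.\ \cite{GZ}) and the description of the associate space of
$\Lambda_q(v)$ give the associate norm of the optimal space. This norm is then
simplified by four separate arguments, according to whether $q=1$ or $q>1$ and
which of two hypotheses (A), (B) holds; a limiting case takes two more. Finally, a
theorem of Bakhtigareeva and Goldman on associate norms leads back to the space
itself.

We need none of these stages. We observe that (A) and (B) imply the same growth
condition, and then check the two defining properties of the optimal space
directly, for all $q$ at once. Apart from H\"older's inequality and its converse,
the tools are Hardy's lemma and the unweighted Hardy inequality. The individual
devices are familiar. Pointwise covering of cones is a standard method for such
problems, see \cite{BG16,BG25} and, for Besov and Calder\'on spaces,
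\cite{Ne,GK}. Cutting an interval where a monotone function doubles is the blocking
technique \cite{GE}. Test functions of the form \eqref{sigma} occur in Sawyer's
duality argument \cite{Sa} and in reduction theorems for monotone functions
\cite{GS}.

Section~\ref{s-prep} collects the definitions. The main result,
Theorem~\ref{main}, is formulated in Section~\ref{s-res} and proved in
Section~\ref{s-proof}. In Section~\ref{s-pot} we deduce the statement for
potentials (Theorem~\ref{calderon}). There we also prove the estimates of
\cite{GM1,GM2}, which \cite{BGH} quotes, so that no result on potentials is
assumed. Section~\ref{s-ex} treats the limiting case and an example.

\section{Preparations}\label{s-prep}

Throughout, $k,n\in\mathbb N$, $\gamma=k/n$, $0<T<\infty$, $1\le q<\infty$ and
$1/q+1/q'=1$. We write $a\lesssim b$ if $a\le cb$ with $c$ depending only on the
fixed parameters, weight and kernel, and $a\simeq b$ if $a\lesssim b\lesssim a$.
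Monotonicity is meant in the weak sense. A positive function $\xi$ is \emph{almost
increasing} if $\xi(t)\lesssim\xi(\tau)$ for $t\le\tau$, and \emph{almost
decreasing} if $1/\xi$ is almost increasing.

\subsection{The weight and the cone}

Let $\varphi>0$ be continuous, decreasing and integrable on $(0,T]$, and let $v>0$
be a measurable weight on $(0,\infty)$. Put
\[
F(t)=\int_0^t\varphi(\tau)\dint\tau,\qquad V(t)=\int_0^t v(\tau)\dint\tau ,
\]
and assume that $V$ is finite. Since $F$ is concave, $F(t)/t$ decreases and
$t\varphi(t)\le F(t)$. We denote the norm of $L_p(I;v(t)\dint t)$ by
$\|\cdot\|_{p,I}$, and omit $I$ if $I=(0,T)$. For $0<a<b\le T$ we have
$\|1/V\|_{\infty,(a,b)}=1/V(a)$, while
$\int_a^bV^{-q'}v=(V(a)^{1-q'}-V(b)^{1-q'})/(q'-1)$ if $q>1$. Hence, for every $q$,
\begin{equation}\label{invV}
\|1/V\|_{q',(a,b)}\lesssim V(a)^{-1/q},
\end{equation}
and the reverse estimate holds if $b=T$ and $a$ stays away from $T$.

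We use two classical facts, see \cite[Ch.~2, Prop.~3.6; Ch.~3, Lemma~3.9]{BS}.
\emph{Hardy's lemma} says that if $\xi_1,\xi_2\ge0$ and
$\int_0^t\xi_1\le\int_0^t\xi_2$ for all $t\le T$, then
$\int_0^T\xi_1\eta\le\int_0^T\xi_2\eta$ for every decreasing $\eta\ge0$.
\emph{Hardy's inequality} says that the operator
$g\mapsto\int_y^\infty g(s)\dint s/s$ has norm at most $q$ on $L_q(0,\infty)$.
After the substitution $y=V(\tau)$ it reads
\begin{equation}\label{hardy}
\Big\|\int_\tau^T g(s)\frac{v(s)}{V(s)}\dint s\Big\|_q\le q\,\|g\|_q .
\end{equation}

For a decreasing $\sigma\ge0$ on $(0,T)$ let
\[
h_\sigma(t)=\int_0^T\frac{\varphi(\tau)\sigma(\tau)}{1+(\tau/t)^\gamma}\dint\tau,
\qquad 0<t\le T .
\]
This function increases. With $\Theta(t,\tau)=\min\{1,(t/\tau)^\gamma\}$ it satisfies
\begin{equation}\label{h}
\frac12\int_0^t\varphi\sigma\le\frac12\int_0^T\Theta(t,\cdot)\,\varphi\sigma
\le h_\sigma(t)\le\int_0^T\Theta(t,\cdot)\,\varphi\sigma .
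\end{equation}
The cone $K$ consists of all $h_\sigma$ with $\|\sigma\|_q<\infty$, and carries the
functional $\varrho_K(h)=\inf\{\|\sigma\|_q:\ h_\sigma=h\}$.

\subsection{Generalized Banach function spaces}

\begin{definition}
A normed space $X$ of measurable functions on $(0,T)$ is a \emph{generalized
Banach function space} (GBFS) if it has the following properties.
\begin{itemize}
\item[(P1)] $\|f\|_X=0$ exactly when $f=0$ a.e.
\item[(P2)] If $|f|\le g$ a.e.\ and $g\in X$, then $f\in X$ and $\|f\|_X\le\|g\|_X$.
\item[(P3)] If $0\le f_m\uparrow f$ and $\sup_m\|f_m\|_X<\infty$, then $f\in X$ and
$\|f_m\|_X\to\|f\|_X$.
\item[(P4)] Each set $A$ of positive measure admits a function $w_A$, positive a.e.\
on $A$, with $\int_Aw_A|f|\le c_A\|f\|_X$ for all $f\in X$.
\item[(P5)] For each such $A$, some member of $X$ is positive a.e.\ on $A$.
\end{itemize}
We write $K\mapsto X$ if $K\subset X$ and $\|h\|_X\le c_X\varrho_K(h)$ for all
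$h\in K$. A GBFS $X_0$ is \emph{optimal} for $K$ if $K\mapsto X_0$, and
$X_0\hookrightarrow X$ for every GBFS $X$ with $K\mapsto X$.
\end{definition}

\section{Formulation of the main result}\label{s-res}

Following \cite{BGH}, we set
\begin{align*}
W(t)&=\frac{F(t)}{V(t)}, & \Psi(t)&=\|W\|_{q',(0,t)},\\
\widetilde W(t)&=\frac{t^{1-\gamma}\varphi(t)}{V(t)}, &
U(t)&=\|\widetilde W\|_{q',(t,T)} .
\end{align*}
For $q=1$ these norms are ordinary suprema, because $W$ and $\widetilde W$ are
continuous. If $\Psi(T)<\infty$, then $\Psi$ is positive, continuous and increasing
on $(0,T]$, and $\Psi(0+)>0$ is possible only for $q=1$. The two hypotheses of
\cite{BGH} are the following.
\begin{itemize}
\item[\bf(A)] There are $d_1,\ve>0$ such that $t^{-\ve}V(t)$ increases on $(0,T]$ and
\[
\int_t^T\tau^{-\gamma}\varphi(\tau)\dint\tau\le d_1t^{-\gamma}F(t),\qquad 0<t\le T.
\]
\item[\bf(B)] There are $d_2,\ve>0$ such that $t^{\ve}U(t)$ decreases on $(0,T)$ and
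\[
\int_0^t\tau^{-\gamma}\varphi(\tau)\dint\tau\le d_2t^{1-\gamma}\varphi(t),\qquad 0<t\le T.
\]
\end{itemize}
We add a third one, in terms of $R=FV^{-1/q}$. It will turn out to contain both.
\begin{itemize}
\item[\bf(C)] For some $\delta>0$, the function $t^{-\delta}V(t)$ is almost increasing
and $t^{\delta-\gamma}R(t)$ is almost decreasing on $(0,T]$.
\end{itemize}
Note that (C) persists when $\delta$ is made smaller. Under (A) or (B), the next
statement is \cite[Theorem~4.3]{BGH}; we use the numbering of the arXiv version.

\begin{theorem}\label{main}
Suppose that $\Psi(T)<\infty$ and that one of {\rm(A)}, {\rm(B)}, {\rm(C)} holds.
Then the following space $X_0$ is the optimal GBFS for $K$.
\begin{itemize}
\item[\rm(i)] If $q=1$ and $\Psi(0+)>0$, then $X_0=L_\infty(0,T)$.
\item[\rm(ii)] Otherwise, choose $T_1$ with $\Psi(T_1)=\frac12\Psi(T)$. Then $X_0$ is
given by the norm
\begin{equation}\label{norm}
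\|f\|_{X_0}=\left(\int_0^T\left(\frac{\|f\|_{L_\infty(0,t)}}{\Psi(t)}\right)^q
\frac{\mathrm d\Psi(t)}{\Psi(t)}\right)^{1/q}
+\frac{\|f\|_{L_\infty(T_1,T)}}{\Psi(T)} .
\end{equation}
\end{itemize}
\end{theorem}

\section{Proof of the main result}\label{s-proof}

\subsection{The growth condition}

\begin{lemma}\label{ABC}
Each of {\rm(A)} and {\rm(B)} implies {\rm(C)}.
\end{lemma}

\begin{proof}
Put $N(t)=t^{-\gamma}F(t)$, so that $t^{-\gamma}R=NV^{-1/q}$.

\emph{Step 1.} Assume (A). For $t\le\tau$ we have
\[
N(\tau)\le N(t)+\int_t^\tau s^{-\gamma}\varphi(s)\dint s\le(1+d_1)N(t).
\]
As $t^{\ve/q}V^{-1/q}$ decreases, (C) holds with $\delta=\ve/q$.

\emph{Step 2.} Assume (B). Then
\[
t^{1-\gamma}\varphi(t)\le N(t)\le\int_0^t\tau^{-\gamma}\varphi(\tau)\dint\tau
\le d_2t^{1-\gamma}\varphi(t),
\]
so $N$ is almost increasing and $\widetilde W\simeq N/V$. Let $\mu=2^{1/\ve}$ and
$t<T/\mu$. Since $U(\mu t)\le U(t)/2<\infty$, the triangle inequality gives
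$U(t)\le2\|\widetilde W\|_{q',(t,\mu t)}$. Moreover $N\le\mu N(t)$ on $(t,\mu t)$.
By \eqref{invV} and its reverse,
\[
N(t)V(t)^{-1/q}\lesssim N(t)\|1/V\|_{q',(t,T)}\lesssim U(t)
\le2\|\widetilde W\|_{q',(t,\mu t)}\lesssim N(t)V(t)^{-1/q}.
\]
Thus $t^{\ve-\gamma}R\simeq t^\ve U$ is almost decreasing on $(0,T/\mu)$. Being
positive and continuous on $(0,T]$, the function $t^{\ve-\gamma}R$ is almost
decreasing there as well. Dividing by $N$, we see that the same is true of
$t^\ve V^{-1/q}$. So (C) holds with $\delta=\ve$.
\end{proof}

\begin{lemma}\label{two}
Assume {\rm(C)} and $\Psi(T)<\infty$. Then
\begin{equation}\label{a}
\int_0^T\eta\varphi\lesssim\int_0^T\eta Wv\qquad\text{for all decreasing }\eta\ge0,
\end{equation}
and there is $\beta\in(0,\gamma)$ such that
\begin{equation}\label{b}
\Psi(\tau)\lesssim(\tau/t)^\beta\,\Psi(t),\qquad 0<t\le\tau\le T.
\end{equation}
\end{lemma}

\begin{proof}
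By (C) there is $\theta\in(0,1)$ with $V(\theta t)\le V(t)/2$ for all $t\le T$. Hence
\begin{equation}\label{FW}
\int_0^tWv\ge\frac{F(\theta t)}{V(t)}\int_{\theta t}^tv\ge\frac\theta2F(t),
\end{equation}
and \eqref{a} follows from Hardy's lemma. By H\"older's inequality, \eqref{FW} also
gives $R\lesssim\Psi$.

Take $\delta<\gamma$ in (C) and put $\beta=\gamma-\delta$. On $(s,2s)\cap(0,T)$ we
have $W\le2F(s)/V$, so by \eqref{invV} the norm of $W$ over this interval is
$\lesssim R(s)$. Summing over those $i\ge0$ with $2^it<\tau$, we obtain
\[
\Psi(\tau)\lesssim\Psi(t)+\sum_iR(2^it)\lesssim\Psi(t)+R(t)\sum_i2^{i\beta}
\lesssim(\tau/t)^\beta\Psi(t).\qedhere
\]
\end{proof}

\subsection{Embedding and optimality}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{ABC} we may assume (C). Let $X$ be any GBFS with $K\mapsto X$.

\emph{Step 1: case} (i). By \eqref{a} and H\"older's inequality, for every $q$,
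\begin{equation}\label{bounded}
h_\sigma(t)\le\int_0^T\varphi\sigma\lesssim\Psi(T)\|\sigma\|_q .
\end{equation}
So $K\mapsto L_\infty$. In case (i) there are $s_m\downarrow0$ with
$W(s_m)\ge\Psi(0+)/2$. The function $\sigma=\chi_{(0,s_m)}/V(s_m)$ has
$\|\sigma\|_1=1$, and $h_\sigma\ge W(s_m)/2$ on $(s_m,T)$ by \eqref{h}. Therefore
$\|\chi_{(s_m,T)}\|_X\le4c_X/\Psi(0+)$. Now (P3) gives $1\in X$, and (P2) gives
$L_\infty\hookrightarrow X$.

\emph{Step 2: the norm in case} (ii). From now on $\Psi(0+)=0$. Choose points
$t_j\downarrow0$, with $t_0=T$ and $t_1=T_1$, such that
\[
\Psi(t_j)=\psi_j:=2^{-j}\Psi(T),\qquad j\ge0,
\]
and let $I_j=(t_{j+1},t_j)$. Given $f$, write $m_j=\|f\|_{L_\infty(0,t_j)}$. For
$t\in I_j$ we have $m_{j+1}\le\|f\|_{L_\infty(0,t)}\le m_j$. Also
$\int_{I_j}\Psi^{-q-1}\dint\Psi\simeq\psi_j^{-q}$ and
$m_0\le m_1+\|f\|_{L_\infty(T_1,T)}\le2m_0$. Consequently
\begin{equation}\label{disc}
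\|f\|_{X_0}\simeq\big\|(m_j/\psi_j)_{j\ge0}\big\|_{\ell_q}.
\end{equation}
In particular $X_0\hookrightarrow L_\infty$ and $\Psi^2\in X_0$, which gives (P4) and
(P5). The properties (P1)--(P3) are evident from \eqref{norm} and monotone
convergence. So $X_0$ is a GBFS.

\emph{Step 3: the embedding.} Let $\sigma\ge0$ be decreasing, and put
$y_i=\|\sigma\|_{q,I_i}$. H\"older's inequality gives
$\int_{I_i}\sigma Wv\le\psi_iy_i$. If $i<j$ and $\tau\in I_i$, then
$2^{j-i-1}\le\Psi(\tau)/\Psi(t_j)\lesssim(\tau/t_j)^\beta$ by \eqref{b}, whence
$\Theta(t_j,\tau)\lesssim2^{-(j-i)\gamma/\beta}$. We apply \eqref{h}, and then
\eqref{a} with $\eta=\Theta(t_j,\cdot)\sigma$, to get
\[
\frac{h_\sigma(t_j)}{\psi_j}
\lesssim\frac1{\psi_j}\sum_{i\ge0}\int_{I_i}\Theta(t_j,\cdot)\,\sigma Wv
\lesssim\sum_{i\ge j}2^{-(i-j)}y_i+\sum_{i<j}2^{-(j-i)(\gamma/\beta-1)}y_i .
\]
Since $\beta<\gamma$, the right-hand side is the convolution of $(y_i)$ with a fixed
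summable sequence. Its $\ell_q$-norm is therefore
$\lesssim\|(y_i)\|_{\ell_q}=\|\sigma\|_q$. As $h_\sigma$ increases, \eqref{disc}
yields $\|h_\sigma\|_{X_0}\lesssim\|\sigma\|_q$. Thus $K\mapsto X_0$.

\emph{Step 4: optimality.} Let $f\in X_0$, with $m_j$ as in Step~2. By the triangle
inequality, $\|W\|_{q',I_{j+1}}\ge\psi_{j+1}-\psi_{j+2}=\psi_j/4$. The converse of
H\"older's inequality, applied on each $I_{j+1}$, provides a function $g\ge0$ which
vanishes on $I_0$ and satisfies
\[
\|g\|_{q,I_{j+1}}=\frac{m_j}{\psi_j},\qquad \int_{I_{j+1}}gWv\ge\frac{m_j}8,
\qquad j\ge0 .
\]
Define the decreasing function
\begin{equation}\label{sigma}
\sigma(\tau)=16\int_\tau^Tg(s)\frac{v(s)}{V(s)}\dint s .
\end{equation}
By \eqref{hardy} and \eqref{disc}, $\|\sigma\|_q\le16q\|g\|_q\lesssim\|f\|_{X_0}$.
For $t\in I_j$, \eqref{h} and Fubini's theorem give
\[
h_\sigma(t)\ge\frac12\int_0^t\varphi\sigma\ge8\int_0^tg\,\frac{F}{V}\,v
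\ge8\int_{I_{j+1}}gWv\ge m_j .
\]
Hence $|f|\le h_\sigma$ a.e. By (P2), $f\in X$ and
$\|f\|_X\le c_X\|\sigma\|_q\lesssim c_X\|f\|_{X_0}$.
\end{proof}

\begin{remark}\label{equivW}
Lemma~\ref{two} and the proof above use only that $W$ is continuous and
$W\simeq F/V$; other such choices of $W$ change nothing but the constants. So $\Psi$
may be formed from any function with these two properties. The conditions for
normability of $\Lambda_q(v)$ imposed in \cite{BGH} were not needed.
\end{remark}

\section{The optimal Calder\'on space}\label{s-pot}

Let $G(x)=\Phi(|x|)$ be integrable on $\rn$, where $\Phi\in C^k(0,\infty)$ is
positive and decreasing. We now take
$\varphi(\tau)=\Phi((\tau/b_n)^{1/n})$, $\tau>0$, where $b_n$ is the volume of the
unit ball. This is the decreasing rearrangement $G^*$. Put
$\Phi_j=(z^{-1}\,\mathrm d/\mathrm dz)^j\Phi$. As in \cite[Theorem~2.6]{BGH}, we
assume that for some $a_1,a_2,z_1,\delta_1>0$
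\begin{gather}
\max_{1\le j\le k}z^{2j}|\Phi_j(z)|\le
\begin{cases}a_1\Phi(z),&0<z\le z_1,\\ a_2z^k\Phi(z),&z>z_1,\end{cases}\label{K1}\\
(-1)^kz^k\Phi^{(k)}(z)\ge\delta_1\Phi(z),\qquad 0<z\le z_1.\label{K2}
\end{gather}
Let $\|f\|_{\Lambda_q(v)}=(\int_0^\infty(f^*)^qv)^{1/q}$. The potential space $H$
consists of all $u=G*f$ with $f\in\Lambda_q(v)$, and $\|u\|_H$ is the infimum of
$\|f\|_{\Lambda_q(v)}$ over these representations. Let $C$ be the space of bounded
uniformly continuous functions on $\rn$, and
$\omega_k(u;r)=\sup_{|\xi|\le r}\|\Delta_\xi^ku\|_C$, where $\Delta^k_\xi$ is the
$k$-th difference with step $\xi$. For a GBFS $X$, the \emph{Calder\'on space}
$\Lambda^k(C;X)$ consists of those $u\in C$ for which the norm
$\|u\|_C+\|\omega_k(u;t^{1/n})\|_X$ is finite.

The following estimates are due to Goldman and Malysheva \cite{GM1,GM2}; see also
\cite[Remark~2.7]{BGH}. We include a proof.

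\begin{lemma}\label{GM}
Assume \eqref{K1} and \eqref{K2}.
\begin{itemize}
\item[\rm(i)] If $\int_0^T\varphi f^*<\infty$, then $u=G*f\in C$,
$\|u\|_C\lesssim\int_0^T\varphi f^*$, and
$\omega_k(u;t^{1/n})\lesssim h_{f^*}(t)$ for $0<t\le T$.
\item[\rm(ii)] If $\sigma\ge0$ decreases, vanishes on $[T,\infty)$ and
$\int_0^T\varphi\sigma<\infty$, then there is $f$ with $f^*\le\sigma$ and
$\omega_k(G*f;t^{1/n})\gtrsim h_\sigma(t)$ for $0<t\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $e$ be a unit vector, $z=|x|>0$ and $\vartheta=x\cdot e/z$. From
$\partial_e[\Phi_j(|x|)]=(x\cdot e)\Phi_{j+1}(|x|)$ we get by induction
\[
z^k\partial_e^kG(x)=\sum_{k/2\le j\le k}c_{kj}\,\vartheta^{2j-k}z^{2j}\Phi_j(z)
\]
with absolute constants $c_{kj}$. By \eqref{K1},
$|\partial_e^kG(x)|\lesssim(1+z^{-k})\Phi(z)$. For $\vartheta=1$ the sum equals
$z^k\Phi^{(k)}(z)$, and for $z\le z_1$ it differs from this value by at most
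$c(1-\vartheta)\Phi(z)$. So by \eqref{K2} there is a cone
$\Gamma=\{x:\ x\cdot e>\vartheta_0|x|\}$, $0<\vartheta_0<1$, such that
\begin{equation}\label{sign}
(-1)^k\partial_e^kG(x)\ge\tfrac12\delta_1|x|^{-k}\Phi(|x|),
\qquad x\in\Gamma,\ |x|\le z_1 .
\end{equation}
If the segment from $x$ to $x+kre$ avoids the origin, then
\begin{equation}\label{cube}
\Delta_{re}^kG(x)=\int_{[0,r]^k}\partial_e^kG\big(x+(s_1+\dots+s_k)e\big)\dint s .
\end{equation}

\emph{Step 2.} We prove (i) with the Hardy--Littlewood inequality
$\int_A|g_1g_2|\le\int_0^{|A|}g_1^*g_2^*$, see \cite[Ch.~2]{BS}. As $f^*$ decreases
and $\varphi$ is integrable,
\begin{equation}\label{tail}
\sup|u|\le\int_0^\infty\varphi f^*\lesssim\int_0^T\varphi f^*
\lesssim t^{-\gamma}h_{f^*}(t),\qquad 0<t\le T.
\end{equation}
The functions $G*(f\chi_{\{|f|\le m\}})$ lie in $C$ because $G\in L_1$. They differ
from $u$ by at most $\int_0^{|\{|f|>m\}|}\varphi f^*$, which tends to $0$ as
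$m\to\infty$. So $u\in C$.

Let $|\xi|\le r=t^{1/n}$, and write
$\Delta_\xi^ku(x)=\int\Delta_\xi^kG(y)f(x-y)\dint y$. The ball $|y|\le2kr$
contributes at most
\[
2^k\int_0^{b_n(2k)^nt}\varphi f^*\lesssim\int_0^t\varphi f^*\le2h_{f^*}(t).
\]
Outside this ball, \eqref{cube} gives
\[
|\Delta_\xi^kG(y)|\lesssim\big(r^k+\min\{1,r/|y|\}^k\big)\,\Phi(|y|/2).
\]
The right-hand side is radially decreasing on $\rn$. With $\tau=b_n(|y|/2)^n$, the
remaining contribution is therefore
\[
\lesssim\int_0^\infty\big(t^\gamma+\Theta(t,\tau)\big)\varphi(\tau)f^*(2^n\tau)\dint\tau
\lesssim\int_0^T\Theta(t,\cdot)\,\varphi f^*+t^\gamma\int_0^\infty\varphi f^* .
\]
This is $\lesssim h_{f^*}(t)$ by \eqref{h} and \eqref{tail}.

\emph{Step 3.} For (ii), fix $e$ and take $\kappa\ge\max\{1,b_n(k+1)^n\}$ so large
that $(k+1)(T/\kappa)^{1/n}\le z_1$. Define
$f(-x)=\sigma(\kappa|x|^n)\chi_\Gamma(x)$. Then $f^*\le\sigma$. Let
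$r=(t/\kappa)^{1/n}$, $x\in\Gamma$ and $\tau=\kappa|x|^n<T$. All points in
\eqref{cube} lie in the set where \eqref{sign} holds. Keeping only the cube
$[0,\min\{r,|x|\}]^k$, we find
\[
(-1)^k\Delta_{re}^kG(x)\gtrsim\min\{1,r/|x|\}^k\,\Phi\big((k+1)|x|\big)
\ge\Theta(t,\tau)\varphi(\tau).
\]
Integration against $f(-x)$ gives
$|\Delta_{re}^k(G*f)(0)|\gtrsim\int_0^T\Theta(t,\cdot)\varphi\sigma\ge h_\sigma(t)$,
and $r\le t^{1/n}$.
\end{proof}

We can now recover \cite[Theorem~6.1 and Remark~6.2]{BGH}.

\begin{theorem}\label{calderon}
Assume \eqref{K1}, \eqref{K2} and the hypotheses of Theorem~\ref{main}. Then
$H\hookrightarrow\Lambda^k(C;X_0)$. If $H\hookrightarrow\Lambda^k(C;X)$ for a GBFS
$X$, then $\Lambda^k(C;X_0)\hookrightarrow\Lambda^k(C;X)$. In case {\rm(i)} we have
$\Lambda^k(C;X_0)=C$, and in case {\rm(ii)}
\[
\|u\|_{\Lambda^k(C;X_0)}\simeq\|u\|_C+
\left(\int_0^T\left(\frac{\omega_k(u;t^{1/n})}{\Psi(t)}\right)^q
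\frac{\mathrm d\Psi(t)}{\Psi(t)}\right)^{1/q}.
\]
\end{theorem}

\begin{proof}
By \eqref{bounded}, Lemma~\ref{GM} applies to every $f\in\Lambda_q(v)$ and to every
$\sigma$ occurring in $K$. Its first part and $K\mapsto X_0$ give the embedding. If
$H\hookrightarrow\Lambda^k(C;X)$, its second part and (P2) give
$\|h_\sigma\|_X\le c\|G*f\|_H\le c\|\sigma\|_q$. So $K\mapsto X$, and hence
$X_0\hookrightarrow X$. The descriptions of the norm hold because
$\omega_k(u;\cdot)$ is continuous, increasing and bounded by $2^k\|u\|_C$.
\end{proof}

\section{Some explicit cases}\label{s-ex}

Call $\lambda>0$ \emph{slowly varying} on $(0,T]$ if, for every $\rho>0$,
$t^\rho\lambda(t)$ is almost increasing and $t^{-\rho}\lambda(t)$ is almost
decreasing. Then $\int_0^t\tau^{a-1}\lambda(\tau)\dint\tau\simeq t^a\lambda(t)$ for
every $a>0$. The next result is \cite[Theorem~6.8]{BGH}. It includes the limiting
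case $\alpha=k$, in which both (A) and (B) fail.

\begin{corollary}
Let $\varphi(t)=t^{\alpha/n-1}\lambda(t)$ with $0<\alpha<n$ and $\lambda$ slowly
varying, and let $\Psi(T)<\infty$. Suppose that for some $\ve>0$ either
$\alpha\le k$ and $t^{-\ve}V(t)$ increases, or $\alpha>k$ and $t^\ve U(t)$ decreases.
Then Theorem~\ref{main} applies, and so does Theorem~\ref{calderon} under
\eqref{K1} and \eqref{K2}. In both, one may take $W(t)=t^{\alpha/n}\lambda(t)/V(t)$.
\end{corollary}

\begin{proof}
We have $F(t)\simeq t^{\alpha/n}\lambda(t)$, so Remark~\ref{equivW} allows this
choice of $W$. If $\alpha>k$, then (B) holds. If $\alpha\le k$, put
$\delta=\ve/(2q)$. Then
\[
t^{\delta-\gamma}R(t)\simeq t^{(\alpha-k)/n}\cdot t^{-\delta}\lambda(t)\cdot
t^{\ve/q}V(t)^{-1/q}
\]
is a product of almost decreasing functions, and (C) holds.
\end{proof}

\begin{example}
Let $\varphi(t)\simeq t^{\alpha/n-1}$, as for the classical Bessel kernel of order
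$\alpha\in(0,n)$. Let $v(t)=t^{q/p-1}b(t)^q$ on $(0,T]$, with $1<p<\infty$ and $b$
slowly varying. Then $V\simeq t^{q/p}b^q$ and $R\simeq t^{\alpha/n-1/p}/b$, so (C) is
exactly the condition $\alpha<k+n/p$. For $v=1$ and
$n/q<\alpha<\min\{n,k+n/q\}$ we may take $W(t)=t^{\alpha/n-1}$. This gives
$\Psi(t)=ct^{\alpha/n-1/q}$, and the optimal Calder\'on space is the Besov space
$B^{\alpha-n/q}_{\infty,q}(\rn)$, in agreement with \cite[Section~7]{BGH}.
\end{example}

\end{document}
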